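\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[DIV=9,oneside,BCOR=0mm]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\RUCB}{RUCB}
\DeclareMathOperator{\graph}{graph}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Amenable equivalence relations and resolvents]{Amenable equivalence relations, the Liouville property, and resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chaudkhari, Juschenko and Schneider that a measured equivalence relation is amenable exactly when a countable dense subgroup of its full group carries a symmetric non-degenerate measure for which almost every orbit is Liouville. The proof uses neither the Connes--Feldman--Weiss theorem nor the Kaimanovich--Vershik construction, and it shows that a generic symmetric measure works. We also derive their theorem on Kesten's property for groups with small invariant neighborhoods directly from an invariant mean.
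\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the random walks that a countable subgroup of a full group induces on the classes of an equivalence relation. Our aim is an elementary proof of the main theorem of Chaudkhari, Juschenko and Schneider~\cite{CJS}, which recognizes amenability of the relation from these walks.

Consider a countable group $G$, a probability measure $\nu$ on $G$, and a $G$-set $Y$. We call $h\colon Y\to\mathbb{R}$ \emph{$\nu$-harmonic} if
\[
  h(y) \,=\, \sum\nolimits_{g\in G}\nu(g)\,h(gy) \qquad (y\in Y),
\]
and we call $Y$ \emph{$\nu$-Liouville} if the constants are its only bounded $\nu$-harmonic functions. The measure $\nu$ is \emph{symmetric} if $\nu(g)=\nu(g^{-1})$ for all $g$, and \emph{non-degenerate} if every element of $G$ is a product of elements of its support.

Kaimanovich and Vershik~\cite{KV} and Rosenblatt~\cite{Ros} proved that every countable amenable group admits a Liouville measure. The inductive construction of~\cite{KV} has since been adapted to group actions~\cite{JZ}, topological groups~\cite{ST20} and groupoids~\cite{CL,BK}. In the groupoid results the law of a step may depend on the current position. The following theorem provides one law for all positions and almost all orbits, on a group that need not be amenable.

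\begin{maintheorem}[Theorem~\ref{thm:liouville}; {\cite[Theorem~A]{CJS}}]\label{thm:A}
Suppose that $R$ is a countable Borel equivalence relation on a standard Borel space $X$, that $\mu$ is an $R$-quasi-invariant Borel probability measure, and that $G\leq[R]$ is countable and dense in the uniform topology. Then $R$ is $\mu$-amenable if and only if, for some symmetric non-degenerate probability measure $\nu$ on $G$, almost every $G$-orbit is $\nu$-Liouville.
\end{maintheorem}

The proof in~\cite{CJS}, the only one we know of, starts from the Connes--Feldman--Weiss theorem~\cite{CFW}, which supplies a transformation generating $R$. It then runs the Kaimanovich--Vershik induction on all orbits at once. This involves choosing convolution exponents, truncating convolution products, exhausting the orbits by finite sets, and controlling two sequences of exceptional sets. The converse is obtained from a zero--two law.

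We use only the Feldman--Moore, Hahn--Banach and Baire theorems. The argument takes place in the space $V$ of integrable functions on $R$ with sum zero on each fiber, and it rests on two observations. First, a Reiter kernel can be made symmetric, and a symmetric kernel decomposes into involutions. It follows that every $u\in V$ is made small by some symmetric average $\sigma$ over $G$ (Lemma~\ref{lem:average}). This replaces hyperfiniteness. Second, for $f\in V$ and $0<t<1$,
\[
  u=\bigl(1-(1-t)\nu\bigr)^{-1}f, \quad \nu'=(1-t)\nu+t\sigma
  \qquad\Longrightarrow\qquad f-(1-\nu')u \,=\, t\sigma u .
\]
Since $u$ does not depend on $\sigma$, we may choose $\sigma$ last and make the right-hand side small (Lemma~\ref{lem:resolvent}). This identity replaces the induction.

Several ingredients have precedents. Willis~\cite{Wi} studied the Liouville property through the closed range of $1-\nu$ on $L^1(G)$, and built Liouville measures by a method related to Cohen's factorization theorem. Lemma~\ref{lem:resolvent} is a category version of that idea for the module $V$. The resolvent above amounts to stopping the walk at its first $\sigma$-step, a standard device; see for instance~\cite[Section~6]{Go}. Generic measures are used in boundary theory in~\cite{Al}, and asymptotic invariance is treated in integrated form in~\cite{BK}. Our symmetrization is the multiplicative reversibilization of Markov chain theory~\cite{Fi}, and the converse implication is the classical Ces\`aro argument, cf.~\cite{De}.

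The second theorem of~\cite{CJS} also has a short proof, which is independent of the rest of this note.

\begin{maintheorem}[Theorem~\ref{thm:kesten}; {\cite[Theorem~B]{CJS}}]
In an amenable topological group with small invariant neighborhoods, every countably supported symmetric regular Borel probability measure $\nu$ and every open identity neighborhood $U$ satisfy
\[
  \limsup\nolimits_{n\to\infty}\nu^n(U^n)^{1/n} \,=\, 1 .
\]
\end{maintheorem}

The original argument combines a perturbation theorem of Schneider and Thom~\cite{ST18} with Mohar's isoperimetric inequality. We instead apply the invariant mean to the logarithmic increments of a smoothed Green function. For discrete groups, the link between amenability and positive superharmonic functions appears in Northshield~\cite{No}, and logarithms are averaged in a similar way by Roblin~\cite{Rob}. The results of~\cite{CJS} on measurable lamplighters are not treated here.

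\subsection{Organization}
Section~\ref{sec:prelim} fixes the notation. Theorem~\ref{thm:A} is proved in Section~\ref{sec:liouville}, and the theorem on Kesten's property in Section~\ref{sec:kesten}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Equivalence relations and kernels}
Let $X$, $R$ and $\mu$ be as in Theorem~\ref{thm:A}, and write $[x]$ for the class of $x$. Quasi-invariance means that the $R$-saturation of a null set is null. The \emph{full group} $[R]$ consists of the Borel automorphisms of $X$ with graph in $R$, taken modulo null sets. The metric $d(g,h)=\mu(\{x\mid gx\neq hx\})$ defines a group topology on $[R]$, the \emph{uniform topology}.

By the Feldman--Moore theorem (see~\cite[Theorem~1.3]{KM}), there are Borel involutions $t_1=\mathrm{id},t_2,t_3,\ldots$ of $X$ with
\[
  R \,=\, \bigcup\nolimits_{i}\graph(t_i).
\]
If $G\leq[R]$ is countable and dense, then $\mu(\{x\mid t_ix\notin Gx\})\leq\inf_{g\in G}d(g,t_i)=0$ for each $i$. After discarding an invariant null set, we may therefore assume that $G$ acts on $X$ by Borel automorphisms and that its orbits are the $R$-classes.

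A \emph{kernel} is a Borel function $p\colon R\to[0,1]$ such that $p(y,\cdot)$ is a probability vector on $[y]$ for every $y\in X$.

\begin{definition}
The relation $R$ is \emph{$\mu$-amenable} if there are kernels $l_n$ such that $\|l_n(x,\cdot)-l_n(y,\cdot)\|_1\to0$ for all equivalent $x,y$ in an invariant conull Borel set.
\end{definition}

\subsection{The action on $L^1(R)$}
Let $L^1(R)$ be the real Banach space of Borel functions on $R$, modulo null functions, with finite norm $\|u\|=\int\|u(x,\cdot)\|_1\,\mathrm{d}\mu(x)$. We will work in its closed subspace
\[
  V \,:=\, \Bigl\{u\in L^1(R) \Bigm| \sum\nolimits_{y\in[x]}u(x,y)=0 \text{ for almost every } x\Bigr\}.
\]
A kernel $p$ acts on $L^1(R)$ as a contraction preserving $V$, by
\[
  (pu)(x,z) \,:=\, \sum\nolimits_{y\in[x]}u(x,y)\,p(y,z).
\]
The finite measure $\lambda_u(A):=\int\sum_{y\in A\cap[x]}|u(x,y)|\,\mathrm{d}\mu(x)$ on $X$ is absolutely continuous with respect to $\mu$, by quasi-invariance. For any two kernels, the triangle inequality gives
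\begin{equation}\label{eq:continuity}
  \|pu-qu\| \,\leq\, \int\|p(y,\cdot)-q(y,\cdot)\|_1\,\mathrm{d}\lambda_u(y).
\end{equation}
An element $g\in[R]$ acts through the kernel $y\mapsto\delta_{gy}$, so $(gu)(x,y)=u(x,g^{-1}y)$. By~\eqref{eq:continuity}, $\|gu-hu\|\leq2\lambda_u(\{y\mid gy\neq hy\})$. Hence the map $g\mapsto gu$ is well defined and continuous on $[R]$.

\subsection{Averages and harmonic functions}
A probability measure $\nu$ on $G$ acts by the contraction $\nu v=\sum_g\nu(g)\,gv$, both on $V$ and on $\ell^1(Y)$ for each orbit $Y$. Its Ces\`aro means $A_n(\nu):=\frac1n\sum_{j=0}^{n-1}\nu^j$ are symmetric if $\nu$ is, and they satisfy
\begin{equation}\label{eq:cesaro}
  \|A_n(\nu)(v-\nu v)\| \,=\, \tfrac1n\|v-\nu^nv\| \,\leq\, \tfrac2n\|v\| .
\end{equation}
Since $\langle\nu\delta_y,h\rangle=\sum_g\nu(g)h(gy)$, for $h\in\ell^\infty(Y)$ we have
\begin{equation}\label{eq:duality}
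  h \text{ is $\nu$-harmonic} \quad\Longleftrightarrow\quad \langle v-\nu v,h\rangle=0 \text{ for all } v\in\ell^1(Y).
\end{equation}

\section{Generic Liouville property}\label{sec:liouville}

Throughout this section, $X$, $R$, $\mu$ and $G$ are as in Theorem~\ref{thm:A}. Let $\mathcal{P}$ be the set of symmetric probability measures on $G$. It is a complete metric space under the $\ell^1$-distance.

\begin{theorem}\label{thm:liouville}
The following conditions are equivalent.
\begin{enumerate}
  \item[$(1)$] $R$ is $\mu$-amenable.
  \item[$(2)$] For some non-degenerate $\nu\in\mathcal{P}$, almost every $G$-orbit is $\nu$-Liouville.
\end{enumerate}
When they hold, the measures $\nu$ as in $(2)$ form a comeager subset of $\mathcal{P}$.
\end{theorem}

The first of our two lemmas turns Reiter kernels into averages over $G$.

\begin{lemma}\label{lem:average}
Let $R$ be $\mu$-amenable. For every $u\in V$ and $\epsilon>0$ there is $\sigma\in\mathcal{P}$ with $\|\sigma u\|<\epsilon$.
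\end{lemma}

\begin{proof}
\emph{Step 1: a symmetric kernel.} Let $(l_n)$ witness amenability. As $u(x,\cdot)$ has sum zero, dominated convergence gives
\begin{equation}\label{eq:reiter}
  \|l_nu\| \,\leq\, \int\sum\nolimits_{y\in[x]}|u(x,y)|\,\|l_n(y,\cdot)-l_n(x,\cdot)\|_1\,\mathrm{d}\mu(x) \,\longrightarrow\, 0 .
\end{equation}
Fix a kernel $l$ with $\|lu\|<\epsilon$. For each $y$, move the mass of $l(y,\cdot)$ lying outside $\{t_1y,\ldots,t_Ny\}$ to the point $y$. For large $N$ this preserves $\|lu\|<\epsilon$, by~\eqref{eq:continuity} and dominated convergence. Now $l(y,z)>0$ implies $y\in\{t_1z,\ldots,t_Nz\}$, so $m(z):=\sum_yl(y,z)$ is finite. Define a kernel $l^*$ by $l^*(z,y):=l(y,z)/m(z)$, with $l^*(z,\cdot):=\delta_z$ if $m(z)=0$. The kernel
\[
  k(y,y') \,:=\, \sum\nolimits_z l(y,z)\,l^*(z,y') \,=\, \sum\nolimits_{z\colon m(z)>0}\frac{l(y,z)\,l(y',z)}{m(z)}
\]
is symmetric, and $\|ku\|=\|l^*(lu)\|<\epsilon$.

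\emph{Step 2: involutions.} Expanding the values of $k$ in base two, write $k=\sum_{j\geq1}2^{-j}1_{B_j}$ with symmetric Borel sets $B_j\subseteq R$. The symmetric sets $D_i:=\graph(t_i)\setminus\bigcup_{i'<i}\graph(t_{i'})$ partition $R$. To each pair $(i,j)$ attach the weight $2^{-j}$ and the involution that sends $y$ to $t_iy$ if $(y,t_iy)\in D_i\cap B_j$, and fixes $y$ otherwise. Listing these weights and involutions as $c_r$ and $s_r$ ($r\geq1$), we have $k(y,z)=\sum_{r\colon s_ry=z}c_r$ whenever $y\neq z$. Since $k$ is a symmetric kernel,
\[
  (u-ku)(x,y) \,=\, \sum\nolimits_z k(y,z)\bigl(u(x,y)-u(x,z)\bigr) \,=\, \sum\nolimits_r c_r\,(u-s_ru)(x,y).
\]
The last series converges in norm, because
\[
  \sum\nolimits_r c_r\|u-s_ru\| \,=\, \int\sum\nolimits_{y,z\in[x]}k(y,z)\,|u(x,y)-u(x,z)|\,\mathrm{d}\mu(x) \,\leq\, 2\|u\| .
\]
As $\|ku\|<\epsilon$, there is $M\geq1$ with $\|u-\sum_{r\leq M}c_r(u-s_ru)\|<\epsilon$.

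\emph{Step 3: passing to $G$.} By density and continuity, this strict inequality persists when each $s_r=s_r^{-1}$ is replaced by $\frac12(g_r+g_r^{-1})$, with $g_r\in G$ close enough to $s_r$. Thus
\[
  \|u-c(u-\tau u)\|<\epsilon, \quad\text{where}\quad c:=\sum\nolimits_{r\leq M}c_r, \quad \tau:=\sum\nolimits_{r\leq M}\frac{c_r}{2c}\bigl(\delta_{g_r}+\delta_{g_r^{-1}}\bigr)\in\mathcal{P}.
\]
By~\eqref{eq:cesaro}, $\|A_n(\tau)u\|\leq\|u-c(u-\tau u)\|+2c\|u\|/n$. So $\sigma:=A_n(\tau)$ works for large $n$.
\end{proof}

\begin{lemma}\label{lem:resolvent}
Let $R$ be $\mu$-amenable. For every $f\in V$ and $\epsilon>0$, the set
\[
  O(f,\epsilon) \,:=\, \{\nu\in\mathcal{P} \mid \|f-(u-\nu u)\|<\epsilon \text{ for some } u\in V\}
\]
is open and dense in $\mathcal{P}$.
\end{lemma}

\begin{proof}
The set is open because $\|\nu u-\nu'u\|\leq\|\nu-\nu'\|_1\|u\|$. Given $\nu\in\mathcal{P}$ and $0<t<1$, put
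\[
  u \,:=\, \sum\nolimits_{n\geq0}(1-t)^n\nu^nf \,\in\, V, \qquad\text{so that}\qquad u-(1-t)\nu u \,=\, f .
\]
Lemma~\ref{lem:average} provides $\sigma\in\mathcal{P}$ with $\|\sigma u\|<\epsilon$. For $\nu':=(1-t)\nu+t\sigma$ we get $f-(u-\nu'u)=t\sigma u$. Hence $\nu'\in O(f,\epsilon)$, while $\|\nu'-\nu\|_1\leq2t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
(1)$\Longrightarrow$(2). For $g\in G$ define $f_g\in V$ by $f_g(x,\cdot):=\delta_x-\delta_{gx}$. The sets $O(f_g,2^{-n})$ and $\{\nu\in\mathcal{P}\mid\nu(g)>0\}$, for $g\in G$ and $n\geq1$, are open and dense. By Baire's theorem their intersection is comeager and non-empty. Let $\nu$ belong to it. Then $\nu$ has full support, so it is non-degenerate.

Fix $g\in G$ and choose $u_n\in V$ with $\|f_g-(u_n-\nu u_n)\|<2^{-n}$. These errors are summable, so for almost every $x$,
\[
  u_n(x,\cdot)-\nu u_n(x,\cdot) \,\longrightarrow\, \delta_x-\delta_{gx} \quad\text{in } \ell^1([x]).
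\]
For such $x$, \eqref{eq:duality} shows that every bounded $\nu$-harmonic function $h$ on $[x]$ satisfies $h(x)=h(gx)$. The exceptional null set depends on $g$ but not on $h$. Since $G$ is countable, almost every orbit is $\nu$-Liouville.

(2)$\Longrightarrow$(1). Consider the kernels $l_n(x,\cdot):=A_n(\nu)\delta_x$. Let $Y$ be a $\nu$-Liouville orbit and $x,y\in Y$. By~\eqref{eq:duality}, only constant functions annihilate $(1-\nu)\ell^1(Y)$. By the Hahn--Banach theorem, $\delta_x-\delta_y$ therefore lies in the closure of this subspace. The contractions $A_n(\nu)$ tend to zero pointwise on that closure, by~\eqref{eq:cesaro}. Hence $\|l_n(x,\cdot)-l_n(y,\cdot)\|_1\to0$.
\end{proof}

\begin{remark}
The three steps of Lemma~\ref{lem:average} serve only to avoid the Connes--Feldman--Weiss theorem. If one grants, as in~\cite{CJS}, that $R$ is generated by some $T\in[R]$, then \eqref{eq:reiter} applies to the averages $\frac1{2n}\sum_{j=1}^n(T^j+T^{-j})$. The lemma then follows at once on replacing $T$ by a nearby element of $G$.
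\end{remark}

\section{Kesten's property for groups with small invariant neighborhoods}\label{sec:kesten}

Now let $G$ be a Hausdorff topological group. Let $\RUCB(G)$ be the space of bounded $f\colon G\to\mathbb{R}$ with $\sup_x|f(ux)-f(x)|\to0$ as $u\to1$. The group is \emph{amenable} if $\RUCB(G)$ carries a mean invariant under left translations. It has \emph{small invariant neighborhoods} (\emph{SIN}) if the conjugation-invariant identity neighborhoods form a base at $1$. In that case every identity neighborhood contains the open unit ball of a continuous bi-invariant pseudometric~\cite[Theorem~8.2]{HR}.

A regular Borel probability measure with countable support is the sum of its atoms, so the following statement covers the one in the introduction.

\begin{theorem}\label{thm:kesten}
Let $G$ be amenable with SIN, and let $\nu$ be a symmetric probability measure concentrated on a countable subset of $G$. Then $\limsup_{n\to\infty}\nu^n(U^n)^{1/n}=1$ for every open identity neighborhood $U$.
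\end{theorem}

\begin{proof}
Choose a continuous bi-invariant pseudometric $\rho$ with $\{x\mid\rho(x,1)<1\}\subseteq U$, and set
\[
  |x| \,:=\, \inf\Bigl\{\sum\nolimits_i\rho(u_i,1) \Bigm| x=u_1\cdots u_k,\ \rho(u_i,1)<\tfrac12 \text{ for all } i\Bigr\} \,\in\, [0,\infty].
\]
This length is subadditive, invariant under inversion and conjugation, and tends to $0$ as $x\to1$. In particular, $H:=\{x\mid |x|<\infty\}$ is an open normal subgroup.

If $|x|<n/2$, then $x\in U^n$. Indeed, take a factorization of total weight less than $n/2$ and cut it into consecutive blocks, ending a block as soon as its weight reaches $1/2$. There are at most $n$ blocks, each of weight less than $1$. It follows that
\[
  \sum\nolimits_g\nu^n(g)\,e^{-|g|} \,\leq\, \nu^n(U^n)+e^{-n/2}.
\]
Suppose that the theorem fails. Then, for some $0<r<1$, the function
\[
  \phi\colon G\to[0,\infty], \qquad \phi(x) \,:=\, \sum\nolimits_{n\geq0}r^{-n}\sum\nolimits_g\nu^n(g)\,e^{-|gx|},
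\]
satisfies $1\leq\phi(1)<\infty$. Let $S$ be the set of atoms of $\nu$. Shifting the index $n$, and using $|gx|\leq|gu^{-1}g^{-1}|+|gux|=|u|+|gux|$, we obtain
\begin{equation}\label{eq:super}
  \sum\nolimits_{s\in S}\nu(s)\,\phi(sx)\leq r\phi(x), \qquad \phi(ux)\leq e^{|u|}\phi(x) \qquad (x\in G,\ u\in H).
\end{equation}
As $S$ and $H$ are symmetric, \eqref{eq:super} shows that $0<\phi<\infty$ on the subgroup $L$ generated by $S\cup H$. Pick a representative $y$ of each coset $Ly$, and define $\psi\colon G\to\mathbb{R}$ by $\psi(xy):=\log\phi(x)$ for $x\in L$. For $s\in S$ put $b_s(x):=\psi(sx)-\psi(x)$. By~\eqref{eq:super}, for all $x\in G$ and $u\in H$,
\[
  \sum\nolimits_{s\in S}\nu(s)\,e^{b_s(x)} \,\leq\, r, \qquad |b_s(ux)-b_s(x)| \,\leq\, |sus^{-1}|+|u| \,=\, 2|u| .
\]
The first inequality bounds each $b_s$ from above, and the identity $b_s(x)=-b_{s^{-1}}(sx)$ then bounds it from below. Hence $b_s\in\RUCB(G)$. By the same identity, an invariant mean $\mathfrak{m}$ satisfies $\mathfrak{m}(b_s)=-\mathfrak{m}(b_{s^{-1}})$. Since $1+b\leq e^b$, every finite symmetric $F\subseteq S$ therefore satisfies
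\[
  \nu(F) \,=\, \mathfrak{m}\Bigl(\sum\nolimits_{s\in F}\nu(s)(1+b_s)\Bigr) \,\leq\, r .
\]
This contradicts $\nu(S)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} A.~Alpeev, \emph{A characterization of $C^*$-simplicity of countable groups via Poisson boundaries}, arXiv:2504.13017.

\bibitem{BK} T.~B\"uhler and V.~A.~Kaimanovich, \emph{Amenability of groupoids and asymptotic invariance of convolution powers}, arXiv:2005.13752.

\bibitem{CJS} M.~Chaudkhari, K.~Juschenko and F.~M.~Schneider, \emph{Amenable equivalence relations, Kesten's property, and measurable lamplighters}, arXiv:2212.00348.

\bibitem{CL} C.-H.~Chu and X.~Li, \emph{Amenability, Reiter's condition and Liouville property}, arXiv:1412.1517.

\bibitem{CFW} A.~Connes, J.~Feldman and B.~Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 431--450.

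\bibitem{De} Y.~Derriennic, \emph{Lois ``z\'ero ou deux'' pour les processus de Markov. Applications aux marches al\'eatoires}, Ann. Inst. H. Poincar\'e Sect.~B \textbf{12} (1976), 111--129.

\bibitem{Fi} J.~A.~Fill, \emph{Eigenvalue bounds on convergence to stationarity for nonreversible Markov chains, with an application to the exclusion process}, Ann. Appl. Probab. \textbf{1} (1991), 62--87.

\bibitem{Go} A.~Gournay, \emph{Harmonic projections, recurrent extensions and stability of the Liouville property}, arXiv:2602.00187.

\bibitem{HR} E.~Hewitt and K.~A.~Ross, \emph{Abstract harmonic analysis, Vol.~I}, 2nd ed., Springer, 1979.

\bibitem{JZ} K.~Juschenko and T.~Zheng, \emph{Infinitely supported Liouville measures of Schreier graphs}, arXiv:1608.03554.

\bibitem{KV} V.~A.~Kaimanovich and A.~M.~Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

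\bibitem{KM} A.~S.~Kechris and B.~D.~Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Math. 1852, Springer, 2004.

\bibitem{No} S.~Northshield, \emph{Amenability and superharmonic functions}, Proc. Amer. Math. Soc. \textbf{119} (1993), 561--566.

\bibitem{Rob} T.~Roblin, \emph{Un th\'eor\`eme de Fatou pour les densit\'es conformes avec applications aux rev\^etements galoisiens en courbure n\'egative}, Israel J. Math. \textbf{147} (2005), 333--357.

\bibitem{Ros} J.~Rosenblatt, \emph{Ergodic and mixing random walks on locally compact groups}, Math. Ann. \textbf{257} (1981), 31--42.

\bibitem{ST18} F.~M.~Schneider and A.~Thom, \emph{On F{\o}lner sets in topological groups}, Compos. Math. \textbf{154} (2018), 1333--1361.

\bibitem{ST20} F.~M.~Schneider and A.~Thom, \emph{The Liouville property and random walks on topological groups}, Comment. Math. Helv. \textbf{95} (2020), 483--513.

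\bibitem{Wi} G.~A.~Willis, \emph{Probability measures on groups and some related ideals in group algebras}, J. Funct. Anal. \textbf{92} (1990), 202--263.

\end{thebibliography}

\end{document}
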